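\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,algorithm,algorithmic,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title{A Short Construction of Explicit Wiretap Codes for Channels with Uncertain Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chou proved that explicit codes attain the best known single-letter secrecy rates against an eavesdropper whose channel is of noisy blockwise type~II, compound, or arbitrarily varying. We give a short proof of this result with a simpler code. The encoder masks the message with a hash of local randomness and applies a polar transform with random frozen bits. The hash function and the frozen bits are sent once, in the clear. Each codeword then follows the target product distribution exactly, and secrecy reduces to Jensen's inequality and the Cauchy--Schwarz inequality. No key generation, block-Markov coding, or smooth min-entropy is needed. The proof gives semantic security and removes the assumption that the eavesdropper has a best channel. It extends to compound main channels, and to a type~II constraint on the whole transmission.
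\end{abstract}

\section{Introduction}

The users of a wiretap channel \cite{Wyner,CK} seldom know the statistics of the eavesdropper's observations. This ignorance is described by type~II models \cite{OW,GCP,NY}, compound models \cite{Liang,BBS1}, and arbitrarily varying models \cite{MBL,BBS2}. The general achievable rates for these models were first derived by random coding. Chou \cite{Chou} attained them with explicit codes, under strong secrecy, with no shared secret and no symmetry or degradation assumption. We know of no other proof of that result.

The code of \cite{Chou} polarizes a biased source, and its codewords follow the target distribution only approximately. The bits needed to decode a block travel partly in the next block and partly under a one-time pad, whose key comes from a second protocol. The analysis must control the approximation, the dependence between blocks, a smooth min-entropy, and the composition of the two protocols.

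This paper makes two contributions. (i)~We prove the same coding theorem, including its extension to compound main channels, with a code that needs none of these four steps. The only coding theorem that we import is Ar\i kan's theorem on source polarization \cite{Arikan}, which \cite{Chou} also uses. (ii)~We obtain somewhat stronger conclusions: the message may have any distribution, the eavesdropper need not have a best channel, and the type~II constraint need not hold block by block.

Our approach is to approximate distributions on one letter, before any coding. The auxiliary random variable can then be taken uniform on $\{0,1\}^k$, so that its polar transform consists of exactly uniform bits. The bits needed by the receiver can therefore be drawn in advance, published, and reused in every block. The leakage of a block is bounded by a product with one factor per channel use, and the three models of uncertainty differ only in which factors appear.

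The ingredients are known, and what is new is that together they suffice. The closest construction is that of Hayashi and Matsumoto \cite[Sec.~III]{HM10}. It is discussed, along with the other sources, after the model in Section~\ref{sec:model}. Section~\ref{sec:results} states the results, Section~\ref{sec:scheme} gives the code, and Section~\ref{sec:proof} proves the main theorem. Sections~\ref{sec:compound} and~\ref{sec:typeII} contain the two extensions, and Section~\ref{sec:concl} concludes.

\section{Notation}

We write $\llbracket a,b\rrbracket$ for the set of integers from $a$ to $b$, and $\oplus$ for addition modulo two. Bold capitals denote vectors of length $N$, with components $\bU=(U^1,\dots,U^N)$. The subvector of $A$ indexed by a set $\mathcal H$ is $A[\mathcal H]$. The logarithm $\log$ is in base two. Complexity is counted in arithmetic operations. Constants in asymptotic notation may depend on the channel and on the fixed parameters of the code, but not on the blocklength, the message, or the eavesdropper's strategy.

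\section{Model and known results}\label{sec:model}

The channel is that of \cite{Chou}. It is memoryless, with input alphabet $\mathcal X\triangleq\{0,1\}$, finite output alphabets, and transition probabilities $p_{YZ(s)|X}$ indexed by a state $s$ in a finite set $\mathfrak S$. The receiver's channel $p_{Y|X}$ does not depend on $s$.

A transmission consists of $n$ channel uses, divided into blocks of length $N$. A \emph{strategy} of the eavesdropper is a sequence $(s_1,\dots,s_n)\in\mathfrak S^n$ together with a set $\mathcal A\subseteq\llbracket1,n\rrbracket$ of \emph{tapped} positions, at most $\alpha N$ in each block, where $\alpha\in[0,1]$. At position $i$, the eavesdropper observes
\[
W^i\triangleq\begin{cases}(Z^i(s_i),X^i)&\text{if }i\in\mathcal A,\\ Z^i(s_i)&\text{otherwise.}\end{cases}
\]
The legitimate users do not know the strategy. As in \cite{Chou}, it may depend on the code, but not on the realizations of the message or of the encoder's randomness.

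\begin{defn}
A code consists of a stochastic encoder $\mathcal M\to\mathcal X^n$ and a deterministic decoder $\mathcal Y^n\to\mathcal M$, which share no randomness. Its rate is $n^{-1}\log|\mathcal M|$. Its error probability is $\max_m\mathbb P[\widehat M\ne m\,|\,M=m]$. Its leakage is the maximum of $I(M;W^1,\dots,W^n)$ over all strategies and all distributions of the message $M$.
\end{defn}

Vanishing leakage in this sense is semantic security \cite{BTV}. It implies strong secrecy, which concerns uniform messages only. For a distribution $q_{UX}$, with $U-X-(Y,Z(s))$ a Markov chain for each $s$, define
\[
\Lambda\triangleq\alpha I(U;X)+(1-\alpha)\max_{s\in\mathfrak S}I(U;Z(s)).
\]

\begin{thm}[{\cite[Theorems 7 and 8]{Chou}}]\label{th:chou}
Explicit codes achieve the following rates under strong secrecy, where the maxima are over $q_{UX}$ with $|\mathcal U|\le|\mathcal X|$.
\begin{enumerate}
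\item If the state is constant within each block, every positive rate below $\max\,[I(U;Y)-\Lambda]$.
\item If the states are arbitrary and the eavesdropper has a best channel, every positive rate below $\max\,[I(U;Y)-\overline\Lambda]$.
\end{enumerate}
Here $\overline\Lambda$ is defined as $\Lambda$, with the maximum extended to all mixtures of the channels $p_{Z(s)|X}$. A best channel is a mixture of which every $p_{Z(s)|X}$ is a degraded version.
\end{thm}

As explained in \cite{Chou}, these rates specialize to those of \cite{Wyner,CK,OW,GCP,NY,Liang,BBS1,MBL,BBS2}.

Our code belongs to the family of schemes that combine a hash function with a channel code. Hayashi \cite{Hayashi} introduced the Toeplitz encoder that we use, and bounded its leakage by a R\'enyi-type moment. Hayashi and Matsumoto \cite[Sec.~III]{HM10} added a prefix channel and a random coset of a linear code. They consider one known channel and uniform messages, reach capacity when a uniform auxiliary input is optimal, assume that most cosets are reliable, and select the coset and the hash function by an averaging argument. Their later work \cite{HM16} uses random affine maps, which also give semantic security, as discussed in \cite{WB}. Lemma~\ref{lem:block} below is a variant of the bounds in \cite{Hayashi,HM10,HM16}, and we prove it in full. H\"anggi, M\'endez Veiga, and Wang \cite{HMW} analyze schemes of this family against adversarial states, and reach capacity under symmetry assumptions.

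We also use Gallager's mapping to a uniform input \cite[Sec.~6.2]{Gallager}, Ar\i kan's use of random frozen bits to turn a source code into a channel code \cite[Sec.~IV]{Arikan}, and the seed recycling of Bellare, Tessaro, and Vardy \cite{BTV}. Seed recycling is used in \cite{Chou} as well.

\section{Statement of main results}\label{sec:results}

Fix $\beta\in(0,1/2)$, and let $N$ range over the powers of two.

\begin{thm}\label{th:main}
Let $q_{UX}$ be any distribution with $\mathcal U$ finite, and let $0<R<I(U;Y)-\Lambda$. For large $N$, the code of Section~\ref{sec:scheme} has length $n=(1+o(1))N^2$, rate at least $R$, error probability $O(N2^{-N^\beta})$, and leakage $2^{-\Omega(N)}$. Encoding and decoding take $O(n\log n)$ operations.
\end{thm}

The states in Theorem~\ref{th:main} are arbitrary, and $\Lambda\le\overline\Lambda$. Both parts of Theorem~\ref{th:chou} therefore follow, and the best channel is not needed. The statements in \cite{Chou} name that paper's own scheme; we prove the coding theorem with a different one. It is explicit in the same sense: apart from data of bounded size, only the index sets of polar codes are precomputed.

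The next result contains \cite[Theorem 11]{Chou}.

\begin{thm}\label{th:compound}
Suppose that the main channel is $p_{Y(t)|X}$, where $t$ belongs to a finite set $\mathfrak T$, is constant during the transmission, and is unknown to both users. For $0<R<\min_tI(U;Y(t))-\Lambda$, the code of Section~\ref{sec:compound} satisfies the conclusions of Theorem~\ref{th:main}.
\end{thm}

The last result covers the type~II constraint of \cite{OW,GCP,NY}, which allows more strategies than the blockwise constraint of \cite{Chou}.

\begin{thm}\label{th:typeII}
With the interleaver of Section~\ref{sec:typeII}, Theorems~\ref{th:main} and~\ref{th:compound} hold when $\mathcal A$ is any set of at most $\alpha n$ positions.
\end{thm}

\section{Coding scheme}\label{sec:scheme}

Choose $\epsilon>0$ such that
\begin{equation}\label{eq:gap}
R+4\epsilon<I(U;Y)-\Lambda.
\end{equation}

\subsection{Primitives}

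\noindent\textbf{Primitive 1}: Distribution approximation on one letter. Mutual information is continuous, so we can perturb $q_U$ and $q_{X|U}$ to have dyadic rational entries while keeping \eqref{eq:gap}. Then $U=\phi(U')$ for some map $\phi$ and some $U'$ uniform on $\{0,1\}^k$. Draw $X$ from $q_{X|U}(\cdot|\phi(U'))$. Since $U$ is a function of $U'$ and $U'-U-(X,Y,Z(s))$ is a Markov chain, replacing $U$ by $U'$ changes no term of \eqref{eq:gap}. From now on we therefore assume that
\[
U\text{ is uniform on }\mathcal U=\{0,1\}^k.
\]
The integer $k$ does not depend on $N$, and sampling from $q_{X|U}$ takes a bounded number of fair bits.

\medskip
\noindent\textbf{Primitive 2}: Source coding with side information. Let $G_N$ be the polar transform, a linear involution of $\{0,1\}^N$. We use the following result.

\begin{thm}[{Ar\i kan \cite[Sec.~III]{Arikan}}]\label{th:arikan}
Let $(\mathbf S,\mathbf T)$ consist of $N$ independent copies of a pair $(S,T)$, with $S$ binary and $T$ finite, and let $\delta>0$. For large $N$, there is a set $\mathcal H$ of at most $N(H(S|T)+\delta)$ indices, those with the largest Bhattacharyya parameters, such that successive cancellation recovers $\mathbf S$ from $(\mathbf SG_N)[\mathcal H]$ and $\mathbf T$ with error probability $O(2^{-N^\beta})$. The transform and the decoder take $O(N\log N)$ operations.
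\end{thm}

Write $U=(U_{(1)},\dots,U_{(k)})$, and apply $G_N$ to each of the $k$ bit layers of $\bU$. Use Theorem~\ref{th:arikan} on layer $j$ with $\delta=\epsilon/k$ and side information $(Y,U_{(1)},\dots,U_{(j-1)})$, and decode the layers in order. The conditional entropies sum to $H(U|Y)$ by the chain rule, and a union bound controls the error. Finally, list the bits given to the decoders first. We obtain an integer
\begin{equation}\label{eq:f}
f\le N(H(U|Y)+\epsilon)=N(k-I(U;Y)+\epsilon),
\end{equation}
a bijection $\Phi:\{0,1\}^{kN}\to\mathcal U^N$, and a decoder $g$ with the following property. If $(\bU,\bY)$ is i.i.d.\ with law $q_{UY}$, and $F$ denotes the first $f$ bits of $\Phi^{-1}(\bU)$, then
\begin{equation}\label{eq:sc}
\mathbb P[g(F,\bY)\ne\Phi^{-1}(\bU)]=O(2^{-N^\beta}).
\end{equation}
Both $\Phi$ and $g$ take $O(N\log N)$ operations. We divide the other $kN-f$ bits into
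\begin{equation}\label{eq:r}
r\triangleq\lceil N(\Lambda+2\epsilon)\rceil\quad\text{and}\quad\ell\triangleq kN-f-r
\end{equation}
bits, for local randomness and for the message, respectively. By \eqref{eq:gap} and \eqref{eq:f}, $\ell\ge N(R+\epsilon)-1$.

\medskip
\noindent\textbf{Primitive 3}: Universal hashing \cite{MNT}. For $v\in\{0,1\}^r$, let $h(v)\triangleq Qv\oplus D$, where $Q=(Q_{i-j})$ is a uniform binary $\ell\times r$ Toeplitz matrix and $D\in\{0,1\}^\ell$ is uniform and independent of $Q$. Then
\begin{equation}\label{eq:pair}
(h(v),h(v'))\text{ is uniform whenever }v\ne v'.
\end{equation}
Indeed, let $j$ be the first position at which $v$ and $v'$ differ. Bit $i$ of $Q(v\oplus v')$ is $Q_{i-j}$ plus entries of smaller index, so this vector is uniform. Moreover, $D$ makes $h(v)$ uniform and independent of $Q$. Evaluating $h$ is a convolution, which takes $O(N\log N)$ operations.

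\subsection{Encoding and decoding}

The message is $M=(M_1,\dots,M_B)$, with $B\triangleq N$ and $M_b\in\{0,1\}^\ell$. The code is given in Algorithms~\ref{alg:enc} and~\ref{alg:dec}. Every draw uses fresh local randomness. The \emph{seed} $(F,h)$ is described by $f+(\ell+r-1)+\ell$ bits, which we pad to $2kN$ bits.

\begin{algorithm}
\caption{Encoding}\label{alg:enc}
\begin{algorithmic}[1]
\STATE Draw $h$, and draw $F$ uniformly from $\{0,1\}^f$
\STATE Send each bit of the seed $\lceil\sqrt N\rceil$ times
\FOR{$b\in\llbracket1,B\rrbracket$}
\STATE Draw $V_b$ uniformly from $\{0,1\}^r$
\STATE Set $C_b\triangleq M_b\oplus h(V_b)$ and $\bU_b\triangleq\Phi(F,C_b,V_b)$
\STATE For $i\in\llbracket1,N\rrbracket$, draw $X_b^i$ from $q_{X|U}(\cdot|U_b^i)$ and send it
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{Decoding}\label{alg:dec}
\begin{algorithmic}[1]
\STATE Estimate each seed bit by maximum likelihood, to obtain $(\widehat F,\widehat h)$
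\FOR{$b\in\llbracket1,B\rrbracket$}
\STATE Read $(\widehat C_b,\widehat V_b)$ from the last $\ell+r$ bits of $g(\widehat F,\bY_b)$
\STATE Output $\widehat M_b\triangleq\widehat C_b\oplus\widehat h(\widehat V_b)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We write $\bY_b$ and $\bW_b$ for the receiver's and the eavesdropper's observations of codeword $b$. The seed is not secret, and the analysis gives it to the eavesdropper.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix a strategy. Until Section~\ref{sec:joint}, also fix the message $m=(m_1,\dots,m_B)$.

\subsection{Distribution induced by the encoder}

\begin{lem}\label{lem:dist}
For each $b$, the triple $(F,C_b,V_b)$ is uniform, and hence so is $\bU_b$. Given $(F,C_b,V_b,\bW_b)$, the value $h(v)$ is uniform for every $v\ne V_b$.
\end{lem}

\begin{proof}
The function $h$ is independent of $(F,V_b)$. Given $(F,V_b)$, the pair $(C_b,h(v))$ is thus uniform for $v\ne V_b$, by \eqref{eq:pair}. The observation $\bW_b$ depends on $h$ only through $(F,C_b,V_b)$.
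\end{proof}

In particular, the triples $(U_b^i,Y_b^i,W_b^i)$, $i\in\llbracket1,N\rrbracket$, are independent, and the law of $(F,\bW_b)$ does not depend on $m$.

\subsection{Reliability}

Since $I(U;Y)>0$, the two rows of $p_{Y|X}$ differ, so
\[
\zeta\triangleq\sum_y\sqrt{p_{Y|X}(y|0)\,p_{Y|X}(y|1)}<1.
\]
By the Bhattacharyya bound, the seed is decoded incorrectly with probability at most $2kN\zeta^{\sqrt N}$. By Lemma~\ref{lem:dist}, \eqref{eq:sc} applies to $g(F,\bY_b)$ for every $b$. If the seed estimate and these $B$ values are correct, then $\widehat M=m$. A union bound gives an error probability of $O(N2^{-N^\beta})$.

\subsection{Blockwise security}

Fix a block and omit its index $b$. Let $p$ denote the probabilities induced by the encoder and the channel. For each position $i$, define
\[
I_i\triangleq I(U^i;W^i),\qquad
\mu_i(\rho)\triangleq\E\left[\left(\frac{p(W^i|U^i)}{p(W^i)}\right)^{\rho}\right].
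\]

\begin{lem}\label{lem:block}
For every $\rho\in(0,1]$,
\[
I(h;\bW|F)\le\frac{2}{\rho\ln2}\Big(2^{-\rho r}\prod_{i=1}^N\mu_i(\rho)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\omega(\cdot|F,c,v)$ be the law of the eavesdropper's observation when $\bU=\Phi(F,c,v)$. By the definition of the encoder and by Lemma~\ref{lem:dist},
\begin{align}
p(\bW|F,h)&=2^{-r}\sum_v\omega(\bW|F,m_b\oplus h(v),v),\label{eq:sum}\\
p(\bW|F)&=2^{-r}\sum_v2^{-\ell}\sum_c\omega(\bW|F,c,v).\nonumber
\end{align}
Condition on $(F,C,V,\bW)$. The term $v=V$ in \eqref{eq:sum} equals $p(\bW|\bU)$. By Lemma~\ref{lem:dist}, each other term has mean $2^{-\ell}\sum_c\omega(\bW|F,c,v)$. Hence
\begin{equation}\label{eq:mean}
\E[\,p(\bW|F,h)\mid F,C,V,\bW\,]\le2^{-r}p(\bW|\bU)+p(\bW|F).
\end{equation}
Set $\Gamma\triangleq p(\bW|\bU)/p(\bW)$ and $\Theta\triangleq p(\bW)/p(\bW|F)$. Then
\begin{align*}
I(h;\bW|F)&=\E\log\frac{p(\bW|F,h)}{p(\bW|F)}\\
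&\stackrel{(a)}{\le}\E\log(1+2^{-r}\Gamma\Theta)\\
&\stackrel{(b)}{\le}\frac{2}{\rho\ln2}\,\E\big[(2^{-r}\Gamma\Theta)^{\rho/2}\big]\\
&\stackrel{(c)}{\le}\frac{2}{\rho\ln2}\big(2^{-\rho r}\,\E[\Gamma^\rho]\,\E[\Theta^\rho]\big)^{1/2}.
\end{align*}
Step $(a)$ is Jensen's inequality with \eqref{eq:mean}. Step $(b)$ uses $\theta\ln(1+x)\le\ln(1+x^\theta)\le x^\theta$ with $\theta=\rho/2$. Step $(c)$ is the Cauchy--Schwarz inequality.

The pairs $(U^i,W^i)$ are independent, so $\E[\Gamma^\rho]=\prod_i\mu_i(\rho)$. Finally, $\E[\Theta|F]\le\sum_{\mathbf w}p(\mathbf w)=1$, so $\E[\Theta^\rho]\le1$ by concavity.
\end{proof}

We now choose $\rho$. We have $\mu_i(0)=1$ and $\mu_i'(0)=I_i\ln2$. The function $\mu_i$ is determined by the state at position $i$ and by whether that position is tapped, so it is one of at most $2|\mathfrak S|$ fixed functions. There is thus a single $\rho\in(0,1]$, independent of $N$ and of the strategy, such that
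\begin{equation}\label{eq:mu}
\mu_i(\rho)\le1+\rho(I_i+\epsilon)\ln2\le2^{\rho(I_i+\epsilon)}\quad\text{for all }i.
\end{equation}
At a tapped position, $I_i=I(U;X)$, because $U-X-Z(s)$ is a Markov chain. At any other position, $I_i\le\max_sI(U;Z(s))\le I(U;X)$. At most $\alpha N$ positions are tapped, so $\sum_iI_i\le N\Lambda$. Lemma~\ref{lem:block}, \eqref{eq:mu}, and \eqref{eq:r} now give
\begin{equation}\label{eq:block}
I(h;\bW|F)\le\frac{2}{\rho\ln2}\,2^{-\rho\epsilon N/2}.
\end{equation}

\subsection{Security over all blocks}\label{sec:joint}

Let $M$ have any distribution, and write $\bW_{1:B}\triangleq(\bW_1,\dots,\bW_B)$. The eavesdropper's observation of Line~2 of Algorithm~\ref{alg:enc} can be simulated from $(F,h)$, which is independent of $M$. Its information about $M$ is therefore at most
\begin{align}
&I(M;\bW_{1:B}|F,h)\nonumber\\
&\quad\stackrel{(a)}{\le}\sum_{b=1}^B\big[H(\bW_b|F)-H(\bW_b|F,h,M)\big]\nonumber\\
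&\quad\stackrel{(b)}{=}\sum_{b=1}^BI(h;\bW_b|F,M).\label{eq:joint}
\end{align}
Step $(a)$ uses $H(\bW_{1:B}|F,h)\le\sum_bH(\bW_b|F)$ and the independence of the blocks given $(F,h,M)$. Step $(b)$ uses the independence of $(F,\bW_b)$ and $M$, from Lemma~\ref{lem:dist}. Since \eqref{eq:block} holds for every value of $M$, the leakage is at most $\frac{2N}{\rho\ln2}2^{-\rho\epsilon N/2}=2^{-\Omega(N)}$.

\subsection{Secrecy rate and complexity}

The seed occupies $2k\lceil\sqrt N\rceil=o(B)$ blocks, so $n=(1+o(1))BN$. The rate is $B\ell/n\ge R+\epsilon-o(1)$. The seed costs $O(n)$ operations, and each of the $B$ codewords costs $O(N\log N)$. This proves Theorem~\ref{th:main}.\hfill$\blacksquare$

\section{Extension to a compound main channel}\label{sec:compound}

The security analysis used no property of $\Phi$ except that it is a bijection. It thus suffices to find one bijection that serves every main channel.

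\subsection{Source coding with compound side information}

The following construction arranges the chaining of \cite{HU,YB} on a grid. Let $H^*\triangleq\max_tH(U|Y(t))$ and $d\triangleq|\mathfrak T|$.

\begin{lem}\label{lem:compound}
For large $N$, there are an integer $f\le N(H^*+\epsilon)$, a bijection $\Phi:\{0,1\}^{kN}\to\mathcal U^N$, and decoders $(g_t)_{t\in\mathfrak T}$ such that \eqref{eq:sc} holds for each $t$, with $g_t$ and $Y(t)$ in place of $g$ and $Y$. These maps take $O(N\log N)$ operations.
\end{lem}

\begin{proof}
Let $L$ and $J$ be large constant powers of two. Cut $\bU$ into $L^d$ sub-blocks of length $K\triangleq N/L^d$, indexed by the points $x$ of the grid $\llbracket1,L\rrbracket^{\mathfrak T}$. Let $A_x\in\{0,1\}^{kK}$ be the layerwise polar transform of sub-block $x$, and set $A_x\triangleq0$ outside the grid. Primitive~2, with an exponent $\beta'\in(\beta,1/2)$, gives sets $\mathcal H_t$ of size at most $K(H^*+\epsilon/3)$ such that, in state $t$, $A_x$ can be decoded from $A_x[\mathcal H_t]$ and the side information with error probability $O(2^{-K^{\beta'}})$.

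Sort the $kK$ indices $i$ by the set $\{t:i\in\mathcal H_t\}$, and cut the sorted list into $J$ \emph{packets} of equal size. This set is constant on all but at most $2^d$ packets. For $J$ large enough, we can therefore enlarge the sets $\mathcal H_t$ to unions of packets, all of one size, at most $K(H^*+\epsilon/2)$. List each of them packet by packet. With $e_t$ the unit vector in direction $t$, define
\[
F_x\triangleq\bigoplus_{t\in\mathfrak T}A_{x+e_t}[\mathcal H_t],\qquad x\in\llbracket0,L\rrbracket^{\mathfrak T}.
\]
For $L$ large enough, these strings have total length at most $(L+1)^dK(H^*+\epsilon/2)\le N(H^*+\epsilon)$.

Decoder $t$ visits the grid in order of increasing $x_t$. One summand of $F_{x-e_t}$ is $A_x[\mathcal H_t]$. Every other summand comes from a point whose coordinate $t$ is $x_t-1$, so it is zero or already decoded. The decoder thus obtains $A_x[\mathcal H_t]$ and then decodes $A_x$. By a union bound, its error probability is $O(L^d2^{-K^{\beta'}})=O(2^{-N^\beta})$.

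The map $(A_x)\mapsto(F_x)$ adds whole packets, so it is given by a binary matrix of bounded size. Keep a basis of the rows of this matrix, which still determines every $F_x$, and append rows to make it invertible. Applying the resulting matrix to the packets of $(A_x)$ defines $\Phi^{-1}(\bU)$, and the retained rows give its first $f$ bits. This matrix and its inverse are applied in $O(N)$ operations.
\end{proof}

\subsection{Proof of Theorem \ref{th:compound}}

Identify the states $t$ that give the same main channel. Begin the transmission with a block of zeros and a block of ones. These blocks carry no information about $M$. By the Bhattacharyya bound, they allow the receiver to find $t$ by maximum likelihood with error probability $2^{-\Omega(N)}$. Then run Algorithms~\ref{alg:enc} and~\ref{alg:dec} with the maps of Lemma~\ref{lem:compound}. Sections~\ref{sec:scheme} and~\ref{sec:proof} apply with $\min_tI(U;Y(t))$ in place of $I(U;Y)$.\hfill$\blacksquare$

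\section{Extension to a type II constraint on the whole transmission}\label{sec:typeII}

We prove Theorem~\ref{th:typeII} by spreading the tapped positions over the codewords. Graves and Beemer \cite{GB} use interleaving for this purpose, with a list of permutations found by a probabilistic argument. Here cyclic shifts suffice.

Add to the seed independent uniform shifts $\tau_1,\dots,\tau_N\in\mathbb Z_B$. Send $X_b^i$ at position $i$ of message block $b+\tau_i$ modulo $B$. The seed now occupies $O(\sqrt N\log N)=o(B)$ blocks. The receiver undoes the shifts, so the bounds on the rate, the error probability, and the complexity still hold.

Give the shifts to the eavesdropper. For each value of the shifts, Lemma~\ref{lem:block}, \eqref{eq:mu}, and \eqref{eq:joint} hold, since none of them uses the size of $\mathcal A$. For a given codeword, $\mu_i$ and $I_i$ now depend on $\tau_i$ alone. Independence and the first inequality in \eqref{eq:mu} give
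\[
\E_\tau\prod_i\mu_i(\rho)=\prod_i\E_\tau\mu_i(\rho)\le2^{\rho\sum_i(\E_\tau I_i+\epsilon)}.
\]
Each position of the message blocks belongs to this codeword with probability $1/B$. The expected number of its tapped symbols is thus at most $\alpha n/B=\alpha N+o(N)$, and so $\sum_i\E_\tau I_i\le N\Lambda+o(N)$. Averaging Lemma~\ref{lem:block} over the shifts, with the concavity of the square root, and using \eqref{eq:joint}, we bound the leakage by $\frac{2N}{\rho\ln2}2^{-\rho\epsilon N/2+o(N)}$.\hfill$\blacksquare$

\section{Concluding remarks}\label{sec:concl}

The three primitives identified in \cite{Chou} still suffice, but distribution approximation is needed for one letter only. The price is $k$ polar decoders per block, where $k$ may grow as the rate approaches its limit. The main channel enters only through \eqref{eq:f}, \eqref{eq:sc}, and the transmission of the seed, and the eavesdropper's channel enters only through the factors $\mu_i$. Arbitrarily varying main channels, left open in \cite{Chou}, are not treated here.

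\end{document}
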